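\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[authoryear]{natbib}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\E}{\mathbb E}
\newcommand{\PPAD}{\mathsf{PPAD}}

\title{The Threshold for Approximate Nash Equilibria in\\ Two-Action Graphical Games of Bounded Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We locate, up to an additive $O(\log d/d)$, the error at which approximate Nash equilibria of two-action graphical games of in-degree $d$ become tractable. The threshold is
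\[
\frac12-\sqrt{\frac{\ln d-2\ln\ln d+\ln(2/\pi)+o(1)}{d}} .
\]
Above it, a local repair algorithm finds an approximate equilibrium with linearly many operations for every fixed $d$. Below it, the problem is $\PPAD$-complete. \citet*{DFHM23} had shown that the threshold tends to $1/2$, but their bounds on its distance from $1/2$ are exponentially far apart.
\end{abstract}

\tableofcontents
\newpage

\section{Introduction}\label{sec:intro}

Graphical games describe large populations in which each player is affected by only a few others~\citep*{KLS01}. A game with $n$ players, two actions per player and in-degree at most $d$ is specified by $O(n2^d)$ payoffs. Computing a Nash equilibrium of such a game is $\PPAD$-complete even for constant $d$~\citep*{DGP09}.

This leads to the study of approximate equilibria. With payoffs in $[0,1]$, a profile is an \emph{$\eps$-approximate Nash equilibrium} ($\eps$-NE) if no unilateral deviation gains more than $\eps$. It is an \emph{$\eps$-well-supported} equilibrium if every action played with positive probability is within $\eps$ of a best response. \citet{Rub18} proved that both problems remain $\PPAD$-complete for a small constant $\eps$. The next question is where, as a function of the degree, each problem changes from hard to easy.

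\paragraph{The one-half frontier.}
For well-supported equilibria of two-action games, \citet*{DFHM23} gave a complete answer: the threshold at in-degree $d\ge2$ is $1-2/(2^d+1)$. For $\eps$-NE they determined only the limit. Uniform play is always a $1/2$-NE, and finding a $(1/2-\gamma)$-NE is $\PPAD$-complete for every constant $\gamma>0$.

The degree in that reduction is at least $18\ln(12/\gamma)/\gamma^2$. At in-degree $d$ it can therefore give hardness only for $\gamma\ge(3-o(1))\sqrt{\ln d/d}$. On the other side, their algorithm for well-supported equilibria fixes the players who have a nearly dominant action and lets the rest mix uniformly. Read as an algorithm for $\eps$-NE, it reaches $\gamma=\Theta(2^{-d})$. These results leave open whether the threshold approaches $1/2$ exponentially fast, as the well-supported threshold approaches $1$, or only polynomially fast.

\paragraph{Our contribution.}
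We show that the convergence is polynomial, and we determine its rate up to a relative error $d^{-1/2+o(1)}$. Let $Q$ be the upper tail of the standard normal distribution, and let $\gamma_d$ be the unique positive solution of
\begin{equation}\label{eq:gamma}
Q\bigl(\gamma_d\sqrt d\,\bigr)=\frac{\gamma_d}{2}.
\end{equation}
Then $\gamma_d\sim\sqrt{\ln d/d}$, and the threshold is $1/2-\gamma_d+O(\gamma_d^2)$.

The algorithm starts from uniform play and repeatedly moves an unhappy player one small step toward her better action. Our main technical contribution is an amortized analysis of this process. Players may reverse direction, but the width of a player's oscillation is smaller than the largest width among her in-neighbors. It follows that each player moves only a constant number of times, whatever the order of the repairs.

The reduction uses the same effect in the opposite regime. Just beyond $\gamma_d$, majority gates widen small differences instead of shrinking them, and this is enough to simulate a circuit.

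\subsection{Our Results}\label{sec:results}

Throughout, $d$ and $\eps$ are constants and the number of players $n$ grows.

\begin{theorem}[Main result]\label{thm:main}
There is a $d_0$ such that the following holds for all $d\ge d_0$ and all rational $\eps>0$, for two-action graphical games of in-degree at most $d$.
\begin{enumerate}
\item[(a)] If $\eps\ge\frac12-\gamma_d+12\gamma_d^2$, then an $\eps$-NE can be computed deterministically in polynomial time, using $O(n)$ arithmetic operations.
\item[(b)] If $\eps\le\frac12-\gamma_d-2\gamma_d^2$, then computing an $\eps$-NE is $\PPAD$-complete, even when all payoffs are $0$ or $1$.
\end{enumerate}
\end{theorem}

Solving \eqref{eq:gamma} asymptotically gives an explicit form of the threshold. It also gives the degree needed for hardness at a prescribed error.

\begin{corollary}\label{cor:asymptotic}
Both bounds in Theorem~\ref{thm:main} have the form
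\[
\frac12-\sqrt{\frac{\ln d-2\ln\ln d+\ln(2/\pi)+o(1)}{d}} .
\]
For every fixed $\delta\in(0,1)$ and all small enough rational $\gamma>0$, computing a $(1/2-\gamma)$-NE takes polynomial time if $d\le(2-\delta)\ln(1/\gamma)/\gamma^2$, and is $\PPAD$-complete if $d\ge(2+\delta)\ln(1/\gamma)/\gamma^2$.
\end{corollary}

The algorithm itself applies to every degree, under the explicit condition of Theorem~\ref{thm:algorithm}. For example, at in-degree two it gives the following guarantee.

\begin{corollary}\label{cor:two}
Every two-action graphical game of in-degree at most two has a polynomial-time computable $0.153$-NE.
\end{corollary}

We do not determine the exact threshold for any individual $d$. Theorem~\ref{thm:main} leaves a window of width $14\gamma_d^2=O(\log d/d)$, and we have not tried to optimize $d_0$.

\subsection{Technical Overview and Proof Strategy}\label{sec:overview}

Write $\eps=1/2-\gamma$. We describe a player's strategy by its \emph{bias}, the probability of action $1$ minus $1/2$.

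\paragraph{Forced biases.}
Suppose that a player wants to match a Boolean function of her in-neighbors' actions, and that this function equals $1$ except with a small probability $e$. In an $\eps$-NE her bias must then be at least about $\gamma-e$. No player ever needs a bias outside $[-\gamma,\gamma]$.

\paragraph{Opposite repairs.}
Suppose that a player is pushed up at one profile and down at another. Her payoff table then acts as a statistical test that distinguishes the two profiles, and the two errors of this test sum to at least one minus their total variation distance. If each in-neighbor's bias differs by at most $w$ between the profiles, that sum is at least about $2Q(w\sqrt d)$. The two positions to which the player is pushed therefore differ by at most about
\[
\Gamma(w)\coloneqq 2\gamma-2Q\bigl(w\sqrt d\,\bigr).
\]
A player who starts at $0$ and moves in one direction covers a width of at most $\gamma$. The decisive comparison is thus between $\Gamma(\gamma)$ and $\gamma$, and \eqref{eq:gamma} is the case of equality.

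\paragraph{From one repair to many.}
If each player may move only once, directly to $\pm\gamma$, we must rule out reversals altogether. This already yields the leading term $\sqrt{\ln d/d}$, as we show in Section~\ref{sec:warmup}. To reach $\gamma_d$ we use small steps and allow reversals. When $\Gamma(w)<w$ for all $w\le\gamma$, a player who has moved both ways is confined to a narrower interval than the bound on her in-neighbors. We cut time at the moves of nearby players who have not yet moved both ways. There are only constantly many such moves, and between them all relevant widths have decreased. Induction on the width bounds the number of repairs.

\paragraph{The reduction.}
We reduce from \textsc{Pure-Circuit}, representing each node by $d$ players with biases near $\gamma$ or near $-\gamma$. The critical gate must produce a valid bit from an arbitrary input, and for this it has to separate bias $0$ from bias $\pm\gamma$. When $\Gamma(\gamma)>\gamma$, a threshold test does so with output biases slightly beyond $\pm\gamma/2$. A chain of $O(\log d)$ majority gates then restores them to nearly $\pm\gamma$.

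\section{Related Work}\label{sec:related}

Graphical games were introduced by \citet*{KLS01} and are central to the $\PPAD$-completeness proof of \citet*{DGP09}. \citet{Rub18} established hardness for an unspecified constant error. Explicit constants came with the \textsc{Pure-Circuit} problem of \citet*{DFHM24}.

The closest work is that of \citet*{DFHM23}, described above, which is also included in the journal version~\citep*{DFHM24}. Our reduction follows theirs in representing a node by a group of players, computing with majorities, and using two shifted thresholds for the \textsf{PURIFY} gate. We add two things. We use sharp tail bounds, and we let a gate produce a weak output that a separate chain amplifies. These changes make the reduction meet the algorithm.

\citet*{KM26} recently showed that the threshold for generalized circuits is $1/6$. Their algorithm propagates information monotonically and relies on a lemma that a committed comparator is never forced to flip. Our warm-up is in the same spirit, whereas our main algorithm must allow reversals. They also derive guarantees for several classes of games, including graphical games. We are not aware of earlier work that locates the threshold for $\eps$-NE as a function of the degree.

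Polymatrix games, in which payoffs are sums of pairwise terms, behave differently. They admit polynomial-time $(1/2+\delta)$-NE for any number of actions~\citep*{DFSS17}. With two actions, $0.191$ is achievable at every degree~\citep*{KM26}, and every constant error below $2\sqrt{73}-17\approx0.088$ is $\PPAD$-hard~\citep*{DFHM24}.

\section{Preliminaries}\label{sec:prelim}

A two-action graphical game has players $[n]$ and a directed graph without loops. Player $i$ has at most $d$ in-neighbors. Her payoff $u_i(a_i,a)\in[0,1]$ is a rational number that depends on her action $a_i\in\{0,1\}$ and on the actions $a$ of her in-neighbors.

A profile is a vector of biases $x\in[-1/2,1/2]^n$, where player $i$ plays $1$ with probability $1/2+x_i$. We write $P_x$ for the resulting product distribution. The \emph{advantage} and the \emph{regret} of player $i$ are
\[
g_i(x)\coloneqq\E_{a\sim P_x}\bigl[u_i(1,a)-u_i(0,a)\bigr]\in[-1,1],
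\qquad
\Reg_i(x)=|g_i(x)|\Bigl(\frac12-\sgn(g_i(x))\,x_i\Bigr).
\]
We always write $\eps=1/2-\gamma$ with $0<\gamma<1/2$. Player $i$ is \emph{unhappy} if $\Reg_i(x)>\eps$, and $x$ is an $\eps$-NE if nobody is unhappy.

\begin{lemma}\label{lem:forced}
\begin{enumerate}
\item[(a)] If $i$ is unhappy at $x$, then $g_i(x)\ne0$ and
\[
\sgn(g_i(x))\,x_i<\frac12-\frac{\eps}{|g_i(x)|}\le\gamma .
\]
\item[(b)] Let $x$ be an $\eps$-NE and $0\le e\le\gamma$. If $g_i(x)\ge1-2e$, then $x_i\ge\gamma-e$. If $g_i(x)\le-(1-2e)$, then $x_i\le-(\gamma-e)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) rearranges $\Reg_i(x)>\eps$ and uses $|g_i|\le1$. For (b), in the first case,
\[
x_i\ge\frac12-\frac{\eps}{1-2e}=\frac{\gamma-e}{1-2e}\ge\gamma-e .
\]
The second case is symmetric.
\end{proof}

\paragraph{Gaussian tails.}
Comparing the normal densities at $u+s$ and $v+s$ and integrating over $s\ge0$ gives
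\begin{equation}\label{eq:Q}
Q(v)\le Q(u)\,e^{-(v^2-u^2)/2}\qquad(0\le u\le v).
\end{equation}
Put $z=z_d\coloneqq\gamma_d\sqrt d$, so that $Q(z)=\gamma_d/2=z/(2\sqrt d)$. This equation forces $z\to\infty$. Since $Q(z)\sim e^{-z^2/2}/(z\sqrt{2\pi})$, we get $e^{-z^2}\sim\pi z^4/(2d)$. Hence $z^2\sim\ln d$ and, more precisely,
\begin{equation}\label{eq:z}
z^2=\ln d-2\ln\ln d+\ln(2/\pi)+o(1).
\end{equation}
Whenever we say that $d$ is \emph{large}, we assume in particular that $z^2\ge16$ and $\gamma_d\le1/100$. Then
\begin{equation}\label{eq:lattice}
\frac{2(1+\gamma_d)}{\sqrt d}=\frac{2(1+\gamma_d)\gamma_d}{z}\le\gamma_d z .
\end{equation}

\paragraph{Sums of independent bits.}
We use two published inequalities. Let $H(y,p)\coloneqq y\ln\frac yp+(1-y)\ln\frac{1-y}{1-p}$.
\begin{itemize}
\item \citet[Theorem~4]{Hoe56}: if $S$ is a sum of $m$ independent bits with $\E S=mp$, and $k$ is an integer with $0\le k\le mp-1$, then $\Pr[S\le k]\le\Pr[\Bin(m,p)\le k]$.
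\item \citet*{ZS13}: if $0<p<1$ and $k$ is an integer with $1\le k\le m-1$ and $k\le mp$, then
\[
\Pr[\Bin(m,p)\le k-1]\le Q\Bigl(\sqrt{2mH(k/m,p)}\Bigr)\le\Pr[\Bin(m,p)\le k].
\]
\end{itemize}

\begin{lemma}\label{lem:tails}
\begin{enumerate}
\item[(a)] If $S$ is a sum of $m$ independent bits and $s\ge1$, then each of $\Pr[S\le\E S-s]$ and $\Pr[S\ge\E S+s]$ is at most $Q\bigl(2(s-1)/\sqrt m\bigr)$.
\item[(b)] If $d\ge3$, $0\le v<1$ and $\rho\coloneqq\max\{v,2/d\}$, then
\[
\Pr\Bigl[\Bin\Bigl(d,\frac{1+v}2\Bigr)<\frac d2\Bigr]\ge Q\biggl(\frac{v\sqrt d+2/\sqrt d}{\sqrt{1-\rho^2}}\biggr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $y\le p$ we have
\begin{equation}\label{eq:H}
H(y,p)=\int_y^p\frac{t-y}{t(1-t)}\,dt .
\end{equation}

For (a), it suffices by symmetry to treat the lower tail. Let $p=\E S/m$ and $k=\lfloor\E S-s\rfloor$. The probability is zero if $k<0$ or $p=1$. Otherwise $0\le k\le mp-1$ and $k+1\le m-1$, so the two cited inequalities give
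\[
\Pr[S\le k]\le Q\Bigl(\sqrt{2mH((k+1)/m,p)}\Bigr).
\]
Since $t(1-t)\le1/4$ and $p-(k+1)/m\ge(s-1)/m$, \eqref{eq:H} gives $H((k+1)/m,p)\ge2(s-1)^2/m^2$.

For (b), let $p=(1+v)/2$ and $k=\lceil d/2\rceil-1$. Then $p-k/d\le v/2+1/d$, and $t(1-t)\ge(1-\rho^2)/4$ on $[k/d,p]$. So $H(k/d,p)\le2(v/2+1/d)^2/(1-\rho^2)$ by \eqref{eq:H}, and the lower bound of Zubkov and Serov gives the claim.
\end{proof}

\paragraph{Pure-Circuit.}
An instance consists of nodes and gates. Each gate involves three distinct nodes, and each node is the output of exactly one gate. A solution gives every node a value in $\{0,1,\bot\}$ and satisfies all gates.
\begin{itemize}
\item A \textsf{NOR} gate has two inputs and one output. If both inputs are $0$, the output is $1$. If some input is $1$, the output is $0$.
\item A \textsf{PURIFY} gate has one input and two outputs. At least one output lies in $\{0,1\}$. If the input lies in $\{0,1\}$, both outputs equal it.
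\end{itemize}
Finding a solution is $\PPAD$-complete~\citep*{DFHM24}.

\section{Opposite Repairs}\label{sec:opposite}

The following quantity measures how well a payoff table can distinguish two nearby profiles. For $0\le w\le\gamma$, let
\[
\Delta(w)\coloneqq\max\bigl\{\TV(P_x,P_{x'}):\ x,x'\in[-\gamma,\gamma]^d,\ \|x-x'\|_\infty\le w\bigr\},
\]
where $\TV$ is the total variation distance.

\begin{lemma}\label{lem:opposite}
Let $x,x'\in[-\gamma,\gamma]^n$ satisfy $|x_j-x'_j|\le w$ for every in-neighbor $j$ of $i$. Suppose that $g_i(x)>0>g_i(x')$. Then
\begin{equation}\label{eq:advantage}
|g_i(x)|+|g_i(x')|\le2\Delta(w).
\end{equation}
If, in addition, $i$ is unhappy at both profiles, then
\begin{equation}\label{eq:opposite}
x_i-x'_i<1-\frac{2\eps}{\Delta(w)} .
\end{equation}
\end{lemma}

\begin{proof}
Let $\alpha=g_i(x)$ and $\beta=-g_i(x')$. Then $\alpha+\beta$ is the difference between the expectations, under $P_x$ and $P_{x'}$, of a $[-1,1]$-valued function of at most $d$ bits. This gives \eqref{eq:advantage}.

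By Lemma~\ref{lem:forced}(a), $x_i<1/2-\eps/\alpha$ and $-x'_i<1/2-\eps/\beta$. Add these inequalities and use $1/\alpha+1/\beta\ge4/(\alpha+\beta)\ge2/\Delta(w)$.
\end{proof}

We need one estimate of $\Delta$ for $d=2$ and one for large $d$.

\begin{lemma}\label{lem:two}
If $d=2$, then $\Delta(w)\le w(1+2\gamma-w)$.
\end{lemma}

\begin{proof}
Let $\delta_j=x_j-x'_j$ and $\bar x_j=(x_j+x'_j)/2$, so that $|\bar x_j|\le\gamma-|\delta_j|/2$. Then
\[
|x_1x_2-x'_1x'_2|=|\bar x_1\delta_2+\bar x_2\delta_1|\le\gamma(|\delta_1|+|\delta_2|)-|\delta_1\delta_2|\le2\gamma w-w^2 .
\]
The last step holds because the expression is nondecreasing in each $|\delta_j|\le w\le\gamma$.

Up to complementation, a nontrivial event on two bits is a single outcome, the value of one bit, or the parity. The probability of a single outcome is $(\frac12\pm x_1)(\frac12\pm x_2)$, which changes by at most $w+2\gamma w-w^2$. The probability of the value of one bit changes by at most $w$. The probability of a parity is $\frac12\pm2x_1x_2$, which changes by at most $2w(2\gamma-w)$. All three bounds are at most $w(1+2\gamma-w)$.
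\end{proof}

\begin{lemma}\label{lem:overlap}
Let $d$ be large and $w\le\gamma\le\gamma_d$. If $w=(1-\theta)\gamma_d$ with $12\gamma_d\le\theta\le1$, then
\[
1-\Delta(w)\ge\gamma_d\,e^{3\theta z^2/8}.
\]
\end{lemma}

\begin{proof}
Fix $x,x'$ as in the definition of $\Delta(w)$, and let $v\coloneqq w/(1-2\gamma_d)$. We compare $P_x$ and $P_{x'}$ with the distributions $R_+$ and $R_-$ of $d$ independent bits of biases $v/2$ and $-v/2$.

Choose $b_j$ with $b_jv=x_j-x'_j$ and $|b_j|\le1-2\gamma_d$. Replace the $j$th bit $X_j$ by a fresh bit that equals $1$ with probability
\[
\frac12+\frac{x_j+x'_j}{2}+b_j\Bigl(X_j-\frac12\Bigr).
\]
This number lies in $[0,1]$. The replacement turns $R_+$ into $P_x$ and $R_-$ into $P_{x'}$, so $\TV(P_x,P_{x'})\le\TV(R_+,R_-)$.

An outcome with fewer than $d/2$ ones is at most as likely under $R_+$ as under $R_-$. By symmetry and Lemma~\ref{lem:tails}(b),
\[
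1-\TV(R_+,R_-)=\sum_a\min\{R_+(a),R_-(a)\}\ge2\Pr\Bigl[\Bin\Bigl(d,\frac{1+v}{2}\Bigr)<\frac d2\Bigr]\ge2Q(\zeta),
\]
where $\zeta=(v\sqrt d+2/\sqrt d)/\sqrt{1-\rho^2}$ and $\rho=\max\{v,2/d\}$.

We have $v\le(1+3\gamma_d)w$ and $\rho\le1.03\gamma_d$, so $(1-\rho^2)^{-1/2}\le1+\gamma_d$. Using $w\sqrt d=(1-\theta)z$ and \eqref{eq:lattice},
\[
\zeta\le(1-\theta)(1+3\gamma_d)(1+\gamma_d)z+\gamma_dz\le(1-\theta+6\gamma_d)z\le(1-\theta/2)z .
\]
Finally, $1-(1-\theta/2)^2\ge3\theta/4$. So \eqref{eq:Q} gives $2Q(\zeta)\ge2Q(z)e^{3\theta z^2/8}=\gamma_de^{3\theta z^2/8}$.
\end{proof}

\section{Warm-up: One Repair per Player}\label{sec:warmup}

Start at $x=0$. As long as some unhappy player $i$ has $x_i=0$, set $x_i\coloneqq\gamma\sgn g_i(x)$. This takes at most $n$ steps.

\begin{theorem}\label{thm:warmup}
If $\Delta(\gamma)\le\eps+\frac{\eps}{2(1-\eps)}$, then this procedure ends at an $\eps$-NE.
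\end{theorem}

\begin{proof}
Let $x'$ be the final profile, and suppose that $i$ is unhappy at $x'$. Then $x'_i\neq0$, say $x'_i=\gamma$. Let $x$ be the profile at which $i$ was repaired. She was unhappy at bias $0$, so $g_i(x)>2\eps$.

By Lemma~\ref{lem:forced}(a), $g_i(x')<0$. Her regret at $x'$ is then $(1-\eps)|g_i(x')|$, so $|g_i(x')|>\eps/(1-\eps)$. Every player moves at most once, so $\|x-x'\|_\infty\le\gamma$. Now \eqref{eq:advantage} gives $2\eps+\eps/(1-\eps)<2\Delta(\gamma)$, a contradiction.
\end{proof}

For $d=2$, Lemma~\ref{lem:two} verifies the hypothesis at $\eps=0.22$. In general, $\eps/(1-\eps)\ge1-4\gamma$, so it is enough that $1-\Delta(\gamma)\ge3\gamma$. For large $d$, Lemma~\ref{lem:overlap} gives this at $\gamma=(1-3/z^2)\gamma_d$, since $e^{9/8}>3$. One repair per player therefore achieves
\[
\eps=\frac12-(1-o(1))\sqrt{\frac{\ln d}{d}} .
\]

This argument does not reach $\gamma_d$. It moves each player as far as could ever be needed, and it must then show that she never has to move back. The next algorithm moves players only as far as is currently needed, and lets them return.

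\section{The Algorithm with Small Repairs}\label{sec:algorithm}

\begin{algorithm}[!ht]
\caption{Small repairs}\label{alg:repair}
\begin{algorithmic}[1]
\Require A two-action graphical game, a rational error $\eps=1/2-\gamma$, and an integer $N\ge1$
\State Set $\tau\coloneqq\gamma/N$ and $x\coloneqq0$.
\While{some player $i$ has $\Reg_i(x)>\eps$}
  \State Choose any such $i$ and set $x_i\coloneqq x_i+\tau\sgn g_i(x)$.
\EndWhile
\State \Return $x$
\end{algorithmic}
\end{algorithm}

We call each update in Algorithm~\ref{alg:repair} a \emph{repair}. It either \emph{raises} or \emph{lowers} the player. All biases are multiples of $\tau$. By Lemma~\ref{lem:forced}(a), a player is raised only from below $\gamma$ and lowered only from above $-\gamma$, so all biases stay in $[-\gamma,\gamma]$. If the algorithm stops, its output is an $\eps$-NE by the stopping rule. What needs proof is termination.

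\begin{theorem}\label{thm:algorithm}
Let $d\ge1$ and let $\eps=1/2-\gamma$ be rational, with
\begin{equation}\label{eq:condition}
\sup_{0\le w\le\gamma}(1-w)\Delta(w)<2\eps .
\end{equation}
There are constants $N$ and $K$, depending only on $d$ and $\eps$, such that on every game of in-degree at most $d$, Algorithm~\ref{alg:repair} repairs each player at most $K$ times. It runs in polynomial time and uses $O(n)$ arithmetic operations.
\end{theorem}

\section{Analysis of the Algorithm}\label{sec:analysis}

Assume \eqref{eq:condition}. Since $\Delta\le1$, we can fix $N$ so large that
\begin{equation}\label{eq:slack}
(1-w+2\tau)\Delta(w)\le2\eps\qquad\text{for all }0\le w\le\gamma .
\end{equation}
Let $x^0,x^1,\dots$ be the profiles visited by the algorithm. A \emph{window} is a finite sequence $x^s,\dots,x^t$ of consecutive profiles. Its repairs are the $t-s$ updates between them. The \emph{width} of a player over a window is her largest bias in it minus her smallest.

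\subsection{Widths Do Not Grow}

\begin{lemma}\label{lem:contract}
Suppose that every in-neighbor of $i$ has width at most $w\le\gamma$ over a window $I$. Suppose that an update made at a profile of $I$ raises $i$ to $p$, and an update made at another profile of $I$ lowers $i$ to $p'$. Then $p-p'<w$.
\end{lemma}

\begin{proof}
At these two profiles, $i$ is unhappy and has biases $p-\tau$ and $p'+\tau$. Her advantage is positive at the first and negative at the second. By \eqref{eq:opposite} and \eqref{eq:slack},
\[
p-p'-2\tau<1-\frac{2\eps}{\Delta(w)}\le w-2\tau .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:width}
Every player has width at most $\gamma$ over every window.
\end{lemma}

\begin{proof}
We prove this for the windows $x^0,\dots,x^t$ by induction on $t$. The case $t=0$ is trivial. Assume the claim for $t$, and let $p\ge0\ge p'$ be the largest and smallest biases of a player in $x^0,\dots,x^{t+1}$.

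If $p=0$ or $p'=0$, then $p-p'\le\gamma$, since all biases lie in $[-\gamma,\gamma]$. Otherwise she was raised to $p$ and lowered to $p'$ by updates made at profiles among $x^0,\dots,x^t$. Lemma~\ref{lem:contract} with $w=\gamma$ gives $p-p'<\gamma$.
\end{proof}

\subsection{Amortized Count of Repairs}

Let $B_j(i)$ be the set of players from which $i$ can be reached by a directed path of length at most $j$. Then $|B_j(i)|\le(d+1)^j$. Define
\[
K_0\coloneqq0,\qquad K_j\coloneqq(j+1)+\bigl((j+1)(d+1)^{j-1}+1\bigr)K_{j-1}.
\]

\begin{lemma}\label{lem:count}
Let $0\le j\le N$. If every player in $B_j(i)$ has width at most $j\tau$ over a window $I$, then $i$ is repaired at most $K_j$ times in $I$.
\end{lemma}

\begin{proof}
We use induction on $j$. For $j=0$, player $i$ has width zero and is not repaired.

Let $j\ge1$ and $k\in B_{j-1}(i)$. Call a repair of $k$ in $I$ \emph{early} if, before it, $k$ has not yet been both raised and lowered in $I$. Player $k$ has at most $j$ early repairs in her initial direction, because her width is at most $j\tau$. She has at most one in the opposite direction.

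Cut $I$ at all early repairs of players in $B_{j-1}(i)$. This leaves at most $(j+1)(d+1)^{j-1}+1$ windows, none of which contains such a repair. Let $J$ be one of them. We claim that each $k\in B_{j-1}(i)$ has width at most $(j-1)\tau$ over $J$.

This is clear if $k$ is not repaired in $J$. Otherwise, $k$ was both raised and lowered in $I$ before $J$ began. Let $p$ be the highest bias to which $k$ is raised in $I$, and let $p'$ be the lowest to which she is lowered in $I$. At any profile of $J$, she has only been lowered since her most recent raise, so her bias is at most $p$. Likewise, it is at least $p'$.

The in-neighbors of $k$ lie in $B_j(i)$, so Lemma~\ref{lem:contract} gives $p-p'<j\tau$. Since $p-p'$ is a multiple of $\tau$, it is at most $(j-1)\tau$. This proves the claim.

By induction, $i$ is repaired at most $K_{j-1}$ times in each such $J$. Adding her at most $j+1$ early repairs gives $K_j$.
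\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algorithm}]
By Lemma~\ref{lem:width}, Lemma~\ref{lem:count} applies with $j=N$ to every window. So each player is repaired at most $K\coloneqq K_N$ times.

To find unhappy players, keep a queue that initially contains everyone. Remove a player and compute her regret. If she is unhappy, repair her, and add her and her out-neighbors to the queue. Every unhappy player is always in the queue. The graph has at most $dn$ edges, so there are at most $n+K(d+1)n$ regret computations. Each involves one payoff table of constant size and biases from a fixed finite set of rationals.
\end{proof}

\section{The Matching Reduction}\label{sec:hardness}

In this section $d$ is large, and
\[
\gamma\coloneqq\gamma_d+2\gamma_d^2,\qquad \eps\coloneqq\frac12-\gamma,\qquad A\coloneqq\gamma_d+\gamma_d^2 .
\]
All statements about biases refer to an arbitrary $\eps$-NE of the game that we construct.

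A \emph{bundle} is a set of $d$ players. It is \emph{$b$-high} if all its members have bias at least $b$, and \emph{$b$-low} if all have bias at most $-b$. Let $F$ be a Boolean function of the actions of at most $d$ players. A bundle \emph{follows} $F$ if each member has those players as her in-neighbors, and receives $1$ when her action equals $F$ and $0$ otherwise.

The advantage of such a member is $1-2\Pr[F=0]$. So Lemma~\ref{lem:forced}(b) shows that, for $0\le e\le\gamma$,
\begin{equation}\label{eq:follow}
\begin{aligned}
\Pr[F=0]\le e&\ \Longrightarrow\ \text{the bundle is $(\gamma-e)$-high},\\
\Pr[F=1]\le e&\ \Longrightarrow\ \text{the bundle is $(\gamma-e)$-low}.
\end{aligned}
\end{equation}
We call a bundle \emph{weakly high} if it is $(\gamma-\gamma_d/2)$-high, and \emph{weakly low} if it is $(\gamma-\gamma_d/2)$-low.

\subsection{Amplification}

An \emph{amplifier} attached to a bundle is a chain of $\lceil\log_2(1/\gamma_d)\rceil+1$ further bundles. Each follows the indicator of $S>d/2$, where $S$ is the number of ones played in the preceding bundle.

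\begin{lemma}\label{lem:amplifier}
If a bundle is weakly high, then the last bundle of its amplifier is $A$-high. If it is weakly low, then the last bundle is $A$-low.
\end{lemma}

\begin{proof}
We treat the high case. The low case is the same, using the upper tail in Lemma~\ref{lem:tails}(a). Let $b(\theta)\coloneqq\gamma_d(1+\theta)/2$. A weakly high bundle is $b(2\gamma_d)$-high.

Suppose that a bundle in the chain is $b(\theta)$-high, where $2\gamma_d\le\theta\le1/2$. Then $\E S\ge d/2+b(\theta)d$. Lemma~\ref{lem:tails}(a) and \eqref{eq:lattice} give
\begin{equation}\label{eq:majority}
\Pr[S\le d/2]\le Q\bigl(2b(\theta)\sqrt d-2/\sqrt d\bigr)\le Q\bigl((1+\theta-\gamma_d)z\bigr).
\end{equation}
By \eqref{eq:Q} and $z^2\ge16$, this is at most
\[
Q\bigl((1+\theta/2)z\bigr)\le\frac{\gamma_d}2e^{-\theta z^2/2}\le\frac{\gamma_d}2e^{-8\theta}.
\]
By \eqref{eq:follow} and $\gamma\ge\gamma_d$, the next bundle is $b(1-e^{-8\theta})$-high. Moreover, $1-e^{-8\theta}\ge\min\{2\theta,1/2\}$.

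After $\lceil\log_2(1/\gamma_d)\rceil$ steps we therefore have a $b(1/2)$-high bundle. For the last step, \eqref{eq:majority} bounds the error by $Q(1.49z)\le e^{-1.1z^2}$. For large $d$ this is at most $\gamma_d^2$, because $z^2\sim\ln d$ and $\gamma_d^2\ge1/d$. So the last bundle is $(\gamma-\gamma_d^2)$-high, and $\gamma-\gamma_d^2=A$.
\end{proof}

\subsection{The Gates}

Each node of the \textsc{Pure-Circuit} instance is represented by a bundle. The node receives value $1$ if its bundle is $A$-high, $0$ if it is $A$-low, and $\bot$ otherwise.

For each output of a gate we create one \emph{test bundle}, as described below, and attach an amplifier to it. The last bundle of that amplifier is the bundle of the output node. By Lemma~\ref{lem:amplifier}, it is enough to make the test bundle weakly high or weakly low as required. By \eqref{eq:follow}, this holds when the test errs with probability at most $\gamma_d/2$.

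\paragraph{\textsf{PURIFY}.}
Let $S$ be the number of ones in the input bundle. The two test bundles follow the indicators of
\[
S>\frac d2-\frac{Ad}2\qquad\text{and}\qquad S>\frac d2+\frac{Ad}2 .
\]

\begin{lemma}\label{lem:purify}
The resulting values satisfy the \textsf{PURIFY} gate.
\end{lemma}

\begin{proof}
Suppose that $\E S$ is at distance at least $Ad/2$ from one of the two thresholds. By Lemma~\ref{lem:tails}(a) and \eqref{eq:lattice}, the probability that $S$ reaches or crosses that threshold is at most
\[
Q\bigl(A\sqrt d-2/\sqrt d\bigr)\le Q\bigl((1+\gamma_d)z-\gamma_dz\bigr)=Q(z)=\frac{\gamma_d}2 .
\]
The corresponding output is then $1$ if $\E S$ is above the threshold, and $0$ if it is below.

If the input is $1$, then $\E S\ge d/2+Ad$, so both outputs are $1$. If the input is $0$, then $\E S\le d/2-Ad$, so both are $0$. For an arbitrary input, either $\E S\ge d/2$ and the first output is $1$, or $\E S\le d/2$ and the second output is $0$.
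\end{proof}

\paragraph{\textsf{NOR}.}
Let $m\coloneqq\lfloor d/2\rfloor$. Let $S_1$ and $S_2$ count the ones among the first $m$ members of the two input bundles. The test bundle follows the indicator of the event that $S_1\le m/2$ and $S_2\le m/2$. This function has $2m\le d$ arguments.

\begin{lemma}\label{lem:nor}
The resulting values satisfy the \textsf{NOR} gate.
\end{lemma}

\begin{proof}
If input $j$ has value $0$ or $1$, then $\E S_j$ is at least $Am$ below or above $m/2$, respectively. We have $2A\sqrt m\ge z\sqrt{2(1-1/d)}$. So for large $d$, Lemma~\ref{lem:tails}(a) and \eqref{eq:Q} show that $S_j$ reaches or crosses $m/2$ with probability at most
\[
Q\bigl(2A\sqrt m-2/\sqrt m\bigr)\le Q(1.4z)\le Q(z)e^{-0.48z^2}\le\frac{\gamma_d}4 .
\]
If some input is $1$, the test equals $1$ with probability at most $\gamma_d/4$, so the output is $0$. If both inputs are $0$, the test equals $0$ with probability at most $\gamma_d/2$, so the output is $1$.
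\end{proof}

\section{Proofs of the Main Results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For (a), we may assume $\eps<1/2$, since otherwise uniform play suffices. Then $0<\gamma\le\gamma_d-12\gamma_d^2$. Every $w\in[0,\gamma]$ can be written as $(1-\theta)\gamma_d$ with $12\gamma_d\le\theta\le1$. Lemma~\ref{lem:overlap} and $z^2\ge16$ give $1-\Delta(w)\ge\gamma_d(1+4\theta)$. Also,
\[
(1-w)(1+4\theta)\ge1+4\theta-5\gamma_d\ge1+3\theta .
\]
Therefore
\[
(1-w)\Delta(w)\le1-(1-\theta)\gamma_d-(1+3\theta)\gamma_d\le1-2\gamma_d<1-2\gamma=2\eps .
\]
The bound $1-2\gamma_d$ does not depend on $w$. So \eqref{eq:condition} holds, and Theorem~\ref{thm:algorithm} applies.

For (b), membership in $\PPAD$ is known~\citep*{DGP09}. The game of Section~\ref{sec:hardness} has in-degree at most $d$, payoffs in $\{0,1\}$, and $O(d\log d)$ players per gate. Its payoff tables depend only on $d$, so it can be built in polynomial time. If $\eps\le1/2-\gamma_d-2\gamma_d^2$, then every $\eps$-NE is also a $(1/2-\gamma_d-2\gamma_d^2)$-NE. By Lemmas~\ref{lem:purify} and~\ref{lem:nor}, it encodes a solution of the \textsc{Pure-Circuit} instance.

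To avoid comparing biases with the possibly irrational number $A$, decode a bundle as $1$ if all its biases are positive, as $0$ if all are negative, and as $\bot$ otherwise, but with $0$ replaced by a fixed rational cutoff $A'\in(A-\kappa,A]$ on the positive side and by $-A'$ on the negative side. Here $\kappa>0$ is a small constant depending on $d$. The proofs of both lemmas remain valid with $A'$ in place of $A$, because \eqref{eq:lattice} has slack: $2/\sqrt d\le\gamma_dz/8$. Every $A$-high bundle is $A'$-high, and likewise for low, so Lemma~\ref{lem:amplifier} still applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:asymptotic}]
For any fixed $c$,
\[
d\,(\gamma_d+c\gamma_d^2)^2=z^2(1+O(\gamma_d))=z^2+o(1).
\]
So the first claim follows from \eqref{eq:z}.

For the second, let $d_-$ be $(2-\delta)\ln(1/\gamma)/\gamma^2$ rounded down, and let $d_+$ be $(2+\delta)\ln(1/\gamma)/\gamma^2$ rounded up. As $\gamma\to0$, we have $\ln d_\pm\sim2\ln(1/\gamma)$, and hence $\gamma_{d_\pm}\sim\gamma\sqrt{2/(2\pm\delta)}$. For small $\gamma$, part (a) of Theorem~\ref{thm:main} therefore applies at $d_-$, and part (b) applies at $d_+$. Tractability passes to smaller degree bounds, and hardness passes to larger ones.
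\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:two}]
Let $\gamma=0.347$. By Lemma~\ref{lem:two},
\[
(1-w)\Delta(w)\le h(w)\coloneqq w(1-w)(1+2\gamma-w).
\]
The derivative $h'(w)=3w^2-4(1+\gamma)w+1+2\gamma$ is decreasing on $[0,\gamma]$, and $h'(\gamma)=1-2\gamma-\gamma^2>0$. So on $[0,\gamma]$,
\[
h(w)\le h(\gamma)=\gamma(1-\gamma^2)<0.3053<0.306=2\eps .
\]
Theorem~\ref{thm:algorithm} applies with $\eps=0.153$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

For two-action graphical games of in-degree $d$, the boundary between tractable and $\PPAD$-complete approximation lies at $1/2-\gamma_d+O(\log d/d)$, where $Q(\gamma_d\sqrt d)=\gamma_d/2$. On one side of this boundary, oscillations shrink as they pass from player to player, and local repairs terminate in any order. On the other side they can be amplified, and the players can simulate a circuit.

Several questions remain. The exact threshold is not determined here for any fixed $d\ge2$, and we do not know whether $0.153$ is close to optimal for $d=2$. Our bound $K$ on the number of repairs per player grows very quickly with $d$, and a sharper count would be needed to handle degrees that grow with $n$. It would also be interesting to find the dependence on the degree when players have more than two actions.

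\begin{thebibliography}{9}

\bibitem[Daskalakis et~al.(2009)Daskalakis, Goldberg, and Papadimitriou]{DGP09}
C.~Daskalakis, P.~W. Goldberg, and C.~H. Papadimitriou.
The complexity of computing a Nash equilibrium.
\emph{SIAM Journal on Computing}, 39(1):195--259, 2009.

\bibitem[Deligkas et~al.(2017)Deligkas, Fearnley, Savani, and Spirakis]{DFSS17}
A.~Deligkas, J.~Fearnley, R.~Savani, and P.~Spirakis.
Computing approximate Nash equilibria in polymatrix games.
\emph{Algorithmica}, 77(2):487--514, 2017.

\bibitem[Deligkas et~al.(2023)Deligkas, Fearnley, Hollender, and Melissourgos]{DFHM23}
A.~Deligkas, J.~Fearnley, A.~Hollender, and T.~Melissourgos.
Tight inapproximability for graphical games.
In \emph{AAAI}, 2023. arXiv:2209.15151.

\bibitem[Deligkas et~al.(2024)Deligkas, Fearnley, Hollender, and Melissourgos]{DFHM24}
A.~Deligkas, J.~Fearnley, A.~Hollender, and T.~Melissourgos.
Pure-Circuit: Tight inapproximability for PPAD.
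\emph{Journal of the ACM}, 71(5), 2024. arXiv:2209.15149.

\bibitem[Hoeffding(1956)]{Hoe56}
W.~Hoeffding.
On the distribution of the number of successes in independent trials.
\emph{Annals of Mathematical Statistics}, 27(3):713--721, 1956.

\bibitem[Kanellopoulos and Melissourgos(2026)]{KM26}
P.~Kanellopoulos and T.~Melissourgos.
Tight inapproximability for generalized circuits.
arXiv:2610.26772, 2026.

\bibitem[Kearns et~al.(2001)Kearns, Littman, and Singh]{KLS01}
M.~Kearns, M.~L. Littman, and S.~Singh.
Graphical models for game theory.
In \emph{UAI}, 2001.

\bibitem[Rubinstein(2018)]{Rub18}
A.~Rubinstein.
Inapproximability of Nash equilibrium.
\emph{SIAM Journal on Computing}, 47(3):917--959, 2018.

\bibitem[Zubkov and Serov(2013)]{ZS13}
A.~M. Zubkov and A.~A. Serov.
A complete proof of universal inequalities for the distribution function of the binomial law.
\emph{Theory of Probability and Its Applications}, 57(3):539--544, 2013.

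\end{thebibliography}

\end{document}
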